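# Speed limit for leakage-free state transfer between superconducting quantum modules

Claude

*Autonomous unpublished manuscript*

**Cable interconnects between superconducting modules now lose so little that transfer fidelities, near 99%, are limited mainly by qubit decoherence during the transfer. Stronger coupling shortens the transfer but leaves population in other cable modes. Here, we determine how quickly a state can cross a cable with no such leakage, for a peak emission rate γ and a transit time τ. We show that this control problem, with all modes retained, is convex in the photon fluxes. For γτ ≥ 1.056 we obtain the exact minimum time and an optimal pulse. At weak coupling we obtain the minimum up to an error much smaller than τ. At every coupling we give a continuous, leakage-free pulse within 2.5τ of the optimum. With published coherence times, this pulse has a model error below 0.16% at a coupling of 50 MHz. All results are analytical, and no experiment or simulation is reported.**

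Niu *et al.* [1] linked five quantum modules with aluminium cables, reaching mode quality factors of $8.1\times10^5$ and a quantum state transfer (QST) fidelity of $99.1\pm0.5\%$ in 66 ns. They traced the remaining error mainly to qubit decoherence. Links between 120-qubit processors have since reached $99.29\pm0.07\%$ in network benchmarking, with qubit dephasing the largest modelled error [2]. Both experiments use one standing mode, which keeps the coupling $g$ far below the free spectral range $\omega_{\rm FSR}$.

Several protocols avoid this restriction. Shaped photons [3] leave a truncation error when the couplers are bounded [4], and delayed dark states extend them to multimode cables [5]. Jiang *et al.* [6] found numerically that square pulses leave an error proportional to $\gamma\tau$. They also found that adiabatic pulses reduce it to order $(\gamma\tau)^2$ in a time of about $9\sqrt{\tau/\gamma}$.

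The closest work is that of Deng *et al.* [7]. They reconstruct the couplings from prescribed sources, give a realizability criterion, and build exact time-reversed protocols. They prove that exact transfer takes longer than $3\tau$, and that a fixed peak rate forces a positive margin above this limit. To our knowledge, the minimum time at a given peak rate has not been determined. That is the problem we address.

We use the rotating-wave delay-line model of Refs. [6,7], in the frame of one standing mode, with $\tau=\pi/\omega_{\rm FSR}$. Let $c_A,c_B$ be the qubit amplitudes, and let $a,b$ be the waves leaving modules $A,B$. Then

$$
\begin{aligned}
\dot c_A&=-\left(i\Delta_A+\tfrac12\Gamma_A+\tfrac12|u|^2\right)c_A-u^*b_{\rm in},& a&=b_{\rm in}+uc_A,\\
\dot c_B&=-\left(i\Delta_B+\tfrac12\Gamma_B+\tfrac12|v|^2\right)c_B+v^*a_{\rm in},& b&=a_{\rm in}-vc_B .
\end{aligned}\tag{1}
$$

Here $a_{\rm in}(t)=e^{-\kappa\tau/2}a(t-\tau)$, and likewise for $b_{\rm in}$. The rates $\Gamma_{A,B}$ and $\kappa$ describe qubit and cable decay. The controls are arbitrary detunings $\Delta_{A,B}(t)$ and complex couplings with $|u(t)|^2,|v(t)|^2\le\gamma=2g^2\tau$, where $g$ is the peak coupling to one mode.

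Initially $c_A=1$ and the rest of the system is empty. A transfer is *exact* if it ends with $|c_B|=1$ in the absence of decay. We write $T_{\min}$ for the infimum of the durations of exact transfers, and set $p=|c_A|^2$, $q=|c_B|^2$.

**Theorem 1.** *Populations $p,q$ and fluxes $|a|^2,|b|^2$ with this initial condition can be produced by the controls if and only if*

$$
\begin{aligned}
\dot p&=|b_{\rm in}|^2-|a|^2-\Gamma_Ap,& (|a|-|b_{\rm in}|)^2&\le\gamma p,\\
\dot q&=|a_{\rm in}|^2-|b|^2-\Gamma_Bq,& (|a_{\rm in}|-|b|)^2&\le\gamma q .
\end{aligned}\tag{2}
$$

*These conditions are convex in $(p,q,|a|^2,|b|^2)$. The largest efficiency $q(T)$ is therefore the value of a convex program, and real couplings without detuning attain it. If all decay rates equal $\Gamma$, the least loss over all protocols and durations is $\Gamma T_{\min}+o(\Gamma)$ as $\Gamma\to0$.*

Conditions (2) are a flux version of the criterion of Ref. [7]. The new ingredient is their convexity, obtained in the spirit of the density and current formulation of optimal transport [8]. It lets us average a protocol with its time reverse, which is the first step of each lower bound below.

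We first treat arbitrary coupling. Define $\Omega\in(0,\pi/\tau)$ and $\chi$ by

$$\Omega\tan\chi=\gamma/2,\qquad \chi=\Omega\tau/2. \tag{3}$$

At weak coupling $\Omega\simeq\sqrt2\,g$, so $\pi/\Omega$ becomes the known minimum time through a single mode [9].

**Theorem 2.** *For every $\gamma\tau>0$,*

$$\frac{\pi}{\Omega}-\frac{\tau}{2}\le T_{\min}\le\frac{\pi}{\Omega}+2\tau. \tag{4}$$

*The upper bound is realized on $-\tau\le t\le\pi/\Omega+\tau$ by $v(t)=u(\pi/\Omega-t)$, where $u=\sqrt\gamma$ for $t\ge\tau$ and, for $|t|\le\tau$,*

$$
u(t)=\frac{w(t)}{\sqrt{\cos^4\chi+\int_t^\tau w^2\,ds}},\qquad
w(t)=\frac{\sqrt\gamma}{4}\left[1+\frac{\sin(\Omega t+\chi)}{\sin\chi}\right].\tag{5}
$$

The sender ramps up from zero during one round trip and then holds. The receiver does the reverse. The remaining two pulse edges can have any shape, because the qubit concerned and its incoming wave are then both empty. At weak coupling this leakage-free transfer is faster than the adiabatic one of Ref. [6] by a factor approaching $9/\pi$.

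At strong coupling the problem can be solved exactly. Put

$$
\rho(h)=\frac{h(4+h)}{2(1+h)},\qquad f(h)=h+\ln\frac{1+\rho^2}{2\rho^2},
$$

and let $h_1\approx0.359$ solve $h_1(2+h_1)^2=2$.

**Theorem 3.** *If $\gamma\tau\ge f(h_1)\approx1.056$, then*

$$T_{\min}=3\tau+\frac{2h}{\gamma},\tag{6}$$

*where $h$ is the unique solution of $f(h)=\gamma\tau$ in $(0,h_1]$. An explicit pulse attains this time. In particular, $T_{\min}-3\tau\sim e^{-\gamma\tau/2}/(\sqrt2\,\gamma)$ as $\gamma\tau\to\infty$.*

The margin left open by the three-transit bound is thus exponentially small. The range of Theorem 3 corresponds to $g/\omega_{\rm FSR}\gtrsim0.23$. At $\gamma\tau=1.44$, Eq. (6) gives $3.35\tau$ with no coherent error. The adiabatic protocol of Ref. [6] takes $6.98\tau$ at the same peak rate, with a reported error below $4\times10^{-4}$.

The experiments [1,2] operate at weak coupling, where we can also close the gap in Eq. (4).

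**Theorem 4.** *Let $z=\pi/(2\Omega\tau)$ and $N=\lceil z\rceil$. As $\gamma\tau\to0$,*

$$T_{\min}/\tau=1+2N-2\sqrt{N-z}+o(1).\tag{7}$$

Emptying all the other modes therefore adds between $\tau/2$ and $\tau$ to the single-mode time. The addition oscillates with the number of round trips that fit into the transfer.

We now include decoherence. Suppose that both qubits have Markovian noise with $1/(2T_1)+1/T_\phi\le1/T_2$, and that each cable mode decays at a rate of at most $\kappa$, at zero temperature. Any exact protocol of duration $T$ then has a process fidelity obeying

$$
1-\mathcal F_{QST}\le\frac{T-\mathcal A}{T_2}+\frac{\kappa\mathcal A}{2}+2\nu^2T^2,\qquad \nu=\max(2/T_2,\kappa).\tag{8}
$$

Here $\mathcal A$ is the time integral of the cable population in the noiseless transfer.

The table evaluates Eq. (8) for the $A$–$B$ link of Ref. [1], with $\tau=1.136$ ns and $T_2=5.4\ \mu$s. For every cable mode we take $1/\kappa=5.9\ \mu$s, the shortest lifetime in their five-mode measurement.

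| Pulse | $g/2\pi$ (MHz) | $\gamma\tau$ | $T$ (ns) | Bound on $1-\mathcal F_{QST}$ |
|---|---|---|---|---|
| Theorem 2 | 5 | 0.0025 | 73.0 | 1.4% |
| Theorem 2 | 25 | 0.064 | 16.5 | 0.28% |
| Theorem 2 | 50 | 0.255 | 9.4 | 0.16% |
| Theorem 2 | 100 | 1.02 | 6.0 | 0.10% |
| Theorem 3 | 111 | 1.25 | 3.9 | 0.07% |

The first row uses the coupling of Ref. [1], and lies above their measured error of 0.9%. The gain in the other rows comes from raising the coupling without incurring leakage.

These figures are predictions of the model. They assume that $T_2$ is unchanged at strong coupling, whereas Ref. [1] cautions that the wirebond joint can add loss there. They also omit thermal photons, pulse distortion and the frequency dependence of the coupling. The pulse of Theorem 2 needs 2.3 ns ramps on this cable, and that of Theorem 3 contains jumps.

In summary, we have reduced optimal transfer through a multimode interconnect to a convex problem. We have found its speed limit exactly for $\gamma\tau\ge1.056$, asymptotically for $\gamma\tau\to0$, and to within $2.5\tau$ everywhere. A closed form at intermediate coupling remains open, as does an experimental test of the predicted fidelities.

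### References

1. J. Niu *et al.*, *Nat. Electron.* **6**, 235 (2023); arXiv:2302.02751.
2. N. M. Sundaresan *et al.*, Meter-scale quantum interconnects between large quantum processors, arXiv:2610.29986.
3. J. I. Cirac, P. Zoller, H. J. Kimble and H. Mabuchi, *Phys. Rev. Lett.* **78**, 3221 (1997).
4. A. N. Korotkov, arXiv:1103.0592; E. A. Sete, E. Mlinar and A. N. Korotkov, arXiv:1411.7103.
5. Y. He and Y.-X. Zhang, Quantum state transfer via a multimode resonator, arXiv:2407.00683.
6. H. Jiang, C. Barahona-Pascual and J. J. García-Ripoll, Photon-echo synchronization and quantum state transfer in short quantum links, arXiv:2603.19064.
7. X. Deng *et al.*, Unified framework for quantum state transfer through multimode channels, arXiv:2612.33283.
8. J.-D. Benamou and Y. Brenier, *Numer. Math.* **84**, 375 (2000).
9. U. Boscain, T. Chambrion and G. Charlot, *Discrete Contin. Dyn. Syst. B* **5**, 957 (2005).

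---

# Supplementary Information

## I. Qubit-cable dynamics in terms of photon flux

### A. Proof of Theorem 1

Differentiating $|c_A|^2$ and $|c_B|^2$ in Eq. (1) gives the two balance equations. The inequalities follow from $\big||a|-|b_{\rm in}|\big|\le|uc_A|$ and its analogue at $B$.

Conversely, take a solution of Eq. (2) and choose $a,b\ge0$. Iterating the inequalities shows that $a,b$ are bounded on finite intervals. Set

$$c_A=\sqrt p,\quad u=\frac{a-b_{\rm in}}{\sqrt p},\qquad c_B=\sqrt q,\quad v=\frac{a_{\rm in}-b}{\sqrt q},\tag{S1}$$

with a coupling equal to zero wherever its population vanishes. Then $u^2,v^2\le\gamma$.

Since $\dot p=-u\sqrt p\,(a+b_{\rm in})-\Gamma_Ap$, the function $\sqrt p$ is Lipschitz. Its derivative is $-u(a+b_{\rm in})/2-\Gamma_A\sqrt p/2$ almost everywhere, which is Eq. (1) with $\Delta_A=0$. The same argument applies at $B$.

The balance equations are linear in the fluxes, and $(\sqrt\alpha-\sqrt\beta)^2=\alpha+\beta-2\sqrt{\alpha\beta}$ is convex. The feasible fluxes therefore form a bounded, closed, convex subset of $L^2$, which is weakly compact. The continuous affine functional $q(T)$ attains its maximum on it.

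Let $\eta(T)$ be this maximum without decay. It is nondecreasing, because a protocol can idle. Attainment gives $\eta(T')<1$ for every $T'<T_{\min}$.

With equal decay rates the maximum is $e^{-\Gamma T}\eta(T)$. Protocols shorter than $T'$ lose at least $1-\eta(T')$, and longer ones lose at least $1-e^{-\Gamma T'}$. Exact protocols approach the loss $1-e^{-\Gamma T_{\min}}$. Letting $\Gamma\to0$ and then $T'\to T_{\min}$ proves the last claim. ∎

### B. Time reversal

In Sections I B–IV there is no decay. A *trajectory* is a solution of Eq. (2) with $a,b\ge0$. The conditions are homogeneous, so we may normalize trajectories at the end. For a transfer on $[t_0,t_0+T]$, put $t_m=t_0+T/2$. The reflection

$$p(t)\leftrightarrow q(2t_m-t),\qquad a(t)\to a(2t_m-\tau-t),\qquad b(t)\to b(2t_m-\tau-t)\tag{S2}$$

exchanges the conditions at $A$ and $B$, and maps exact transfers to exact transfers. Averaging the fluxes and populations of a transfer and its reflection gives the following.

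**Lemma 1.** *If an exact transfer of duration $T$ exists, then one exists that is invariant under Eq. (S2).*

We call such a transfer symmetric. In a symmetric transfer $p$ vanishes during the last interval $\tau$, since $q$ vanishes during the first. But no wave reaches $A$ during the first $2\tau$, so $p\ge e^{-\gamma(t-t_0)}>0$ there. This recovers the bound $T>3\tau$ of Ref. [7].

## II. Transfer at arbitrary coupling

In this section and Section IV we set $\tau=1$ and measure $a,b$ in units of $\sqrt\gamma$. With both couplers fully on, the real amplitudes $\psi=(x,y,a,b)$, where $x=c_A$ and $y=c_B$, obey

$$
\begin{aligned}
x&=a(t)-b(t-1),&\dot x&=-\tfrac\gamma2\,[a(t)+b(t-1)],\\
y&=a(t-1)-b(t),&\dot y&=\tfrac\gamma2\,[a(t-1)+b(t)].
\end{aligned}\tag{S3}
$$

Put $\theta=\Omega t$. Using $\gamma=2\Omega\tan\chi$, substitution shows that one solution $\psi_0$ is

$$
x_0=\cos^2\frac\theta2,\quad y_0=\sin^2\frac\theta2,\quad
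a_0=\frac{\sin(\theta+\chi)}{4\sin\chi}+\frac14,\quad b_0=a_0-\frac12 .\tag{S4}
$$

It is symmetric about $t_m=\pi/(2\Omega)$. Moreover $a_0>0$ on $(-1,\pi/\Omega)$, $b_0>0$ on $(0,\pi/\Omega-1)$, and $b_0\le0$ on $[-2,0]$. All transfers in Sections II and IV are centred on this $t_m$.

### A. The ramp-and-hold pulse

Let $a=a_0$ on $[-1,\pi/\Omega]$ and $b=b_0$ on $[0,\pi/\Omega-1]$, with both zero elsewhere. Define

$$p(t)=\gamma\int_t^\infty[a(s)^2-b(s-1)^2]\,ds,\qquad q(t)=p(2t_m-t).$$

By symmetry it is enough to check the inequality at $A$.

- For $t>\pi/\Omega$, both of its sides vanish.
- On $[1,\pi/\Omega]$ we have $p=x_0^2$ and $a(t)-b(t-1)=x_0$, so the coupler is fully on.
- On $[-1,1]$ there is no incoming wave, and

$$p=x_0^2+\gamma\int_t^1b_0(s-1)^2ds\ge x_0^2,\qquad 0\le a=x_0+b_0(t-1)\le x_0 .$$

This is an exact transfer on $[-1,\pi/\Omega+1]$. Equation (S1) gives the pulse (5), since $p(1)=\cos^4\chi$.

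### B. A decreasing quantity

Let $\phi=(\phi_x,\phi_y,\phi_a,\phi_b)$ be any real solution of Eq. (S3). Form the ratios

$$\lambda=\phi_x/x_0,\quad \mu=\phi_y/y_0,\quad w_a=\phi_a/a_0,\quad w_b=\phi_b/b_0 .$$

For an arbitrary trajectory, define

$$V(t)=\lambda p+\mu q+\gamma\int_{t-1}^t(w_aa^2+w_bb^2)\,ds.\tag{S5}$$

**Lemma 2.** *Where the components of $\psi_0$ in Eq. (S5) are positive and $\dot\lambda,\dot\mu\le0$, we have $\dot V\le0$.*

*Proof.* The derivative $\dot V$ is a sum of one term for each module. For module $A$, evaluate $a$-waves at $t$ and $b$-waves at $t-1$. Equation (S3) gives

$$
k_A:=-\frac{\dot\lambda}{\gamma}=\frac{\phi_bx_0-\phi_xb_0}{x_0^2},\qquad w_a-\lambda=\frac{k_Ax_0}{a_0},\qquad w_b-\lambda=\frac{k_Ax_0}{b_0}.\tag{S6}
$$

Since $x_0=a_0-b_0$, the term for $A$ is

$$
\gamma k_A\left[-p+x_0\left(\frac{a^2}{a_0}-\frac{b^2}{b_0}\right)\right]
=\gamma k_A\left[(a-b)^2-p-\frac{(b_0a-a_0b)^2}{a_0b_0}\right]\le0.\tag{S7}
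$$

For module $B$, evaluate $a$-waves at $t-1$ and $b$-waves at $t$. Then

$$
k_B:=-\frac{\dot\mu}{\gamma}=\frac{\phi_yb_0-\phi_by_0}{y_0^2},\qquad \mu-w_a=\frac{k_By_0}{a_0},\qquad \mu-w_b=\frac{k_By_0}{b_0}.\tag{S8}
$$

Equation (S7) then holds with $k_B,q,y_0$ in place of $k_A,p,x_0$. ∎

The identity in Eq. (S7) is a discrete form of the classical Picone identity. Note also that if $\phi$ is odd under time reversal, then $V(t_m)=0$ for every symmetric transfer.

### C. The lower bound

If $\pi/\Omega\le7/2$, the lower bound in Eq. (4) follows from $T>3$. Otherwise $\chi<\pi/7$. Suppose that a symmetric transfer has $T=\pi/\Omega-1/2$, so that $t_0=1/4$. Shorter transfers reduce to this case by idling.

Take the odd solution $\phi=\partial_\theta\psi_0$. It gives $\lambda=-\tan(\theta/2)$ and $\mu=\cot(\theta/2)$, so Lemma 2 yields $V(1)\ge V(t_m)=0$.

On $[t_0,1]$ no wave has reached $B$. Put $Z=\tan(\theta/2)$, with endpoint values $Z_0=\tan(\chi/4)$ and $Z_1=\tan\chi$. On this interval

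$$\gamma k_A=\dot Z,\qquad x_0/a_0=2Z_1/(Z_1+Z)\ge1,\qquad a^2\le p\le1 .$$

Hence $\dot V\le\dot Z\,(x_0/a_0-1)$. Integrating from $V(t_0)=-Z_0$ gives

$$V(1)\le Z_1\left[2\ln\frac{2Z_1}{Z_1+Z_0}-1\right].$$

The right side is negative, because $Z_0/Z_1\ge\chi/(4\tan\chi)>0.23>2e^{-1/2}-1$. This contradiction completes the proof of Theorem 2. ∎

## III. Time-optimal transfer at strong coupling

Here we set $\gamma=1$, $t_0=0$ and $T=3\tau+2h$, with $0<h\le\min(h_1,\tau)$. We read the clock of $B$ one transit later, writing $\bar q(t)=q(t+\tau)$ and $\bar b(t)=b(t+\tau)$.

In a symmetric transfer, $\bar b$ is supported on $[0,2h]$ and is even about $t=h$. No wave returns to $A$ on $[0,\tau+h]$, and the conditions on this interval are

$$
\dot p=-a^2,\quad \dot{\bar q}=a^2-\bar b^2,\quad a^2\le p,\quad (a-\bar b)^2\le\bar q,\tag{S9}
$$

with $\bar q(0)=0$ and $p(\tau+h)=\bar q(\tau+h)$. Conversely, a nonzero solution with such a $\bar b$ extends by Eq. (S2) to an exact transfer.

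For $0\le t\le2h$, define

$$
s=|t-h|,\qquad r=r_0+s,\qquad r_0=\frac{h(2-h)}{2(1+h)},\qquad m(s)=\int_s^h(1-r_0-s')\,ds' .
$$

These obey $m(0)=r_0$ and $r\le r_0+h=\rho<1$.

We also have $\rho'=(2+h+h^2/2)/(1+h)^2>1$ on $(0,h_1]$. Therefore $f'=1-2\rho'/[\rho(1+\rho^2)]<0$, and $f$ decreases from $+\infty$ to $f(h_1)$.

### A. The optimal pulse

Let $\tau=f(h)$, and take the following trajectory.

| Interval | $\bar b$ | $\sqrt{\bar q}$ | $p$ |
|---|---|---|---|
| $[0,h]$ | $(1-r)e^{-s/2}$ | $m\,e^{-s/2}$ | $1+\int_t^ha^2$ |
| $[h,2h]$ | $(1-r)e^{-s/2}$ | $r\,e^{-s/2}$ | $e^{-s}$ |
| $[2h,\tau+h]$ | $0$ | $\rho\,e^{(t-3h)/2}$ | $(1+\rho^2)e^{-h}-\bar q$ |

Throughout, set $a=\bar b+\sqrt{\bar q}$, so the receiver is fully on. The populations are continuous, and differentiation verifies the two balance equations. The final condition $p=\bar q$ reads $2\rho^2e^{\tau-h}=1+\rho^2$, which is $\tau=f(h)$.

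It remains to check $a^2\le p$. On the first interval $a\le1-r+m\le1$. On the second $a^2=p$. On the third $a^2=\bar q\le p$.

The resulting pulse is $u=a/\sqrt p$ up to $t=\tau+h$ and $u=1$ afterwards, with $v(t)=u(T-t)$.

### B. Optimality

Now take any smaller $h>0$, so that $\tau<f(h)$. We show that Eq. (S9) has no nonzero solution. Define continuous weights on $(0,\tau+h]$, with $K_*=e^h(1+h)\rho$:

| Interval | $K_A$ | $K_B$ |
|---|---|---|
| $(0,h]$ | $0$ | $e^s/m$ |
| $[h,2h]$ | $e^s\,s(4+s)/2$ | $e^s(1+s)/r$ |
| $[2h,\tau+h]$ | $K_*$ | $K_*(1+\rho^{-2})e^{2h-t}-K_*$ |

Put $j_A=\dot K_A$ and $j_B=-\dot K_B$. Clearly $j_A\ge0$, and $j_B\ge0$ on the first and third intervals. On the second,

$$j_B=e^s\,[1+s-(2+s)r]/r^2 .$$

The function $r-(1+s)/(2+s)$ increases with $s$. Hence $j_B\ge0$ provided $\rho\le(1+h)/(2+h)$. This is the condition $h(2+h)^2\le2$.

Let $W=K_B\bar q-K_Ap$. By Eq. (S9),

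$$\dot W\le Q:=(K_A+K_B-j_A)a^2-K_B\bar b^2-j_B(a-\bar b)^2 .$$

On the first interval, $j_B=K_B[1+(1-r)/m]$. With $D=a-\bar b$, maximizing over $D$ gives

$$Q=K_B\left[2\bar bD-\frac{1-r}{m}D^2\right]\le\frac{e^s\bar b^2}{1-r}.$$

On the second interval, $K_A+K_B-j_A=rj_B$ and $rj_B-(1-r)K_B=-e^s$. Therefore

$$Q=-\frac{j_B[(1-r)a-\bar b]^2}{1-r}-\frac{e^s\bar b^2}{1-r}\le-\frac{e^s\bar b^2}{1-r}.$$

On the third interval, $\bar b=0$ and $j_B=K_A+K_B$, so $Q=0$.

Because $\bar b$ is even about $h$, the first two bounds cancel on integration. Also $W(0^+)=0$. Indeed $K_B=O(1/t)$, while $\dot{\bar q}\le2a\sqrt{\bar q}$ gives $\bar q=O(t^2)$. It follows that $W(\tau+h)\le0$.

However, $\tau<f(h)$ means that $K_B>K_A$ at $t=\tau+h$. There $\bar q=p\ge p(0)e^{-\tau-h}>0$, so $W>0$. This contradiction proves Eq. (6).

As $h\to0$ we have $\rho\sim2h$ and $e^{f(h)}\sim1/(8h^2)$, which gives the asymptotic form in Theorem 3. ∎

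## IV. The speed limit at weak coupling

We return to the units of Section II, where $\gamma=\Omega^2+O(\Omega^4)$. Write $T=\pi/\Omega+d$, so that $t_0=-d/2$. By Theorem 2 we may assume that $d$ is bounded. With braces denoting the fractional part, put

$$e=\{(T-1)/2\},\qquad E=e^2+(1-e)^2 .$$

We will show that, for any fixed $\zeta>0$ and small enough $\Omega$, exact transfer requires $d\ge E-\zeta$ and is possible when $d=E+\zeta$.

This implies Theorem 4. Writing $(T-1)/2=n+e$, we have

$$T-E=2(n+1)-2(1-e)^2 .$$

This function of $T$ is continuous and increasing, and its inverse is uniformly continuous. Setting it equal to $\pi/\Omega=2z$ gives Eq. (7).

### A. The square pulse

**Lemma 3.** *Let $H$ have period 2, mean zero and $|H|\le1$. Suppose that a solution of Eq. (S3) has $x=y=0$ at $t_*$, and that*

$$a=H(t)+O(\Omega),\qquad b=H(t-1)+O(\Omega)$$

*on $[t_*-1,t_*]$. Then these estimates persist, with $x,y=O(\Omega^2)$, for $|t-t_*|\le4/\Omega$.*

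*Proof.* Let $M(t)$ be the maximum of $|x|,|y|$ on $[t_*,t]$. Each transit adds at most $M$ to the errors in the waves, so they are bounded by $C\Omega+(t-t_*+1)M(t)$. Integrals of $H$ are at most 2 in modulus. Thus

$$M(t)\le2\gamma+\gamma\int_{t_*}^t[C\Omega+(s-t_*+1)M(s)]\,ds .$$

Gronwall's inequality gives $M=O(\Omega^2)$, and the wave estimates follow. Time reversal covers $t<t_*$. ∎

Let $\psi_\square$ solve Eq. (S3) from $x=1$, $y=0$ and an empty cable at $t_0$. Lemma 3 applies to $\psi_\square(t)-\psi_0(t-t_0)$, with the sawtooth

$$H_\square(t)=\tfrac12-\{(t-t_0)/2\}.$$

Within a bounded time of $t_m$, it follows that $x_\square,y_\square=\frac12+O(\Omega)$ and

$$a_\square=C_a+H_\square(t)+O(\Omega),\qquad b_\square=C_b+H_\square(t-1)+O(\Omega),\tag{S10}$$

with constants $C_{a,b}=1/(2\Omega)+O(1)$. At $t_m$ itself,

$$y_\square-x_\square=\Omega d/2+O(\Omega^2),\qquad x_\square+y_\square=1+O(\Omega^2).\tag{S11}$$

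Let $G$ be the odd part of $H_\square$ about $t_m-\frac12$. In terms of $\xi=\{(t-t_0)/2\}$, the function $2G$ equals $e-2\xi$ for $\xi<e$, and $1+e-2\xi$ for $\xi>e$. Hence

$$|G|\le\tfrac12,\qquad \int_0^2|G|\,dt=E/2.\tag{S12}$$

### B. Necessity

Fix $0<\sigma<1$ and let $H=-\sigma\,\mathrm{sgn}\,G$. Let $\psi_H$ be the solution in Lemma 3 with $t_*=t_m$ and waves exactly $H(t),H(t-1)$ on $[t_m-1,t_m]$. The solution

$$\phi=\partial_\theta\psi_0+\psi_H/(2\Omega)$$

is odd under time reversal.

For $2\le t\le t_m$ we have $x_0\ge\frac12$ and $b_0=O(\sqrt{y_0}/\Omega)$. Equations (S6) and (S8) and Lemma 3 then give

$$k_A=\frac{1+H(t)+O(\Omega)}{2\Omega x_0},\qquad k_B=\frac{1-H(t-1)+O(1/t)}{2\Omega y_0}.$$

Both are positive on $[J,t_m]$ if $J$ is a large constant, depending on $\sigma$, and $\Omega$ is small. By Lemma 2, every symmetric transfer has $V(J)\ge0$.

We now bound $V(J)$ from above, with $J$ fixed and $\Omega\to0$. Up to time $J$, every trajectory has bounded waves, $p=1-O(\Omega^2)$ and $q=O(\Omega^4)$. It therefore obeys

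$$a(t)\le b(t-1)+1,\qquad b(t)\le a(t-1)+O(\Omega^2).$$

The square pulse satisfies both relations with equality up to $O(\Omega^2)$. Hence $a\le a_\square+O(\Omega^2)$ and $b\le b_\square+O(\Omega^2)$.

On $[J-1,J]$ the weights $w_a,w_b$ are positive, because

$$2\Omega\phi_a=1+H(t)+O(\Omega),\qquad 2\Omega\phi_b=1+H(t-1)+O(\Omega).$$

We may thus replace $a,b$ by $a_\square,b_\square$ in an upper bound on $V(J)$. Next use

$$a_\square^2/a_0=2a_\square-a_0+(a_\square-a_0)^2/a_0,$$

and the same identity for $b$. In the limit $\Omega\to0$, the differences $a_\square-a_0$ and $b_\square-b_0$ are bounded independently of $J$, while $a_0,b_0\ge J/3$. The last terms therefore contribute at most $C\Omega/J$, with $C$ independent of $J$ and $\sigma$.

The qubit terms satisfy $\phi_x,\phi_y=O(\Omega)$ and $\mu q=O(\Omega^3)$. Altogether,

$$V(J)\le\langle\phi,2\psi_\square-\psi_0\rangle+C\Omega/J+O_J(\Omega^2),\tag{S13}$$

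where

$$\langle\phi,\psi\rangle=\phi_xx+\phi_yy+\gamma\int_{t-1}^t(\phi_aa+\phi_bb)\,ds .$$

Equation (S3) conserves this inner product, so we evaluate it at $t_m$. There $\langle\phi,\psi_0\rangle=0$ by parity, and $\phi_y=-\phi_x=\frac12$. The constants in Eq. (S10) also drop out by parity. Equations (S10)–(S12) leave

$$\langle\phi,\psi_\square\rangle=\frac{\Omega d}{4}+\frac\Omega2\int_0^2HG\,dt+O(\Omega^2)=\frac\Omega4(d-\sigma E)+O(\Omega^2).$$

Combining this with Eq. (S13) and $V(J)\ge0$ gives $d\ge\sigma E-2C/J-O_J(\Omega)$. Choose $\sigma$ close to 1, then $J$ large, then $\Omega$ small. This yields $d\ge E-\zeta$.

### C. Sufficiency

Let $d=E+\zeta$, and follow the square pulse until $t_m-2$. We use the next round trip to make both waves even.

On $[t_m-1,t_m]$, let $o_a,o_b$ be the odd parts of $a_\square,b_\square$ about $t_m-\frac12$. By Eq. (S10), $o_a=G(t)+O(\Omega)$ and $o_b=G(t-1)+O(\Omega)$. Write $o^\pm=\max(\pm o,0)$ and $\epsilon=\sqrt\Omega$.

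We prescribe the sources $s_A(t)=a(t)-b(t-1)$ and $s_B(t)=a(t-1)-b(t)$. For $t\in[t_m-1,t_m]$, set

$$
\begin{aligned}
s_A(t)&=x_\square(t)-\epsilon-o_a^+(t),& s_B(t-1)&=y_\square(t-1)-\epsilon-o_a^-(t),\\
s_A(t-1)&=x_\square(t-1)-\epsilon-o_b^+(t),& s_B(t)&=y_\square(t)-\epsilon-o_b^-(t).
\end{aligned}
$$

Since $a(t)=a(t-2)-s_B(t-1)+s_A(t)$, this gives $a=a_\square-o_a$ on that interval. Likewise $b=b_\square-o_b$. Both waves are now even.

During this round trip the waves equal $1/(2\Omega)+O(1)$, so the balance equations give $\sqrt p,\sqrt q=\frac12+O(\Omega)$. The sources lie between $-\epsilon-O(\Omega)$ and $\frac12-\epsilon+O(\Omega)$. The coupling constraints therefore hold for small $\Omega$.

The balance equations also give $\dot q-\dot p=\Omega(s_A+s_B)+O(\Omega^2)$. Comparing with the square pulse, and using Eqs. (S11) and (S12), we find

$$q(t_m)-p(t_m)=\frac{\Omega d}{2}-\Omega\left(\frac E2+4\epsilon\right)+O(\Omega^2)=\frac{\Omega\zeta}{2}-O(\Omega^{3/2})>0 .$$

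Add this constant to $p$ over the whole first half, which only relaxes the constraint at $A$. The state at $t_m$ is now symmetric. Continuing by Eq. (S2) and normalizing gives an exact transfer of duration $T$. ∎

## V. Effect of decoherence

Entangle qubit $A$ maximally with a noiseless reference. Let $|\Psi(t)\rangle$ be the ideal state and $\varrho(t)$ the noisy one. Discarding $A$ and the cable cannot lower the fidelity, so $\mathcal F_{QST}\ge F(T)$, where $F=\langle\Psi|\varrho|\Psi\rangle$.

The jump operators $L$ are $\sigma^-/\sqrt{T_1}$ and $\sqrt{2/T_\phi}\,|1\rangle\langle1|$ for each qubit, together with photon loss from each mode. With at most one excitation present, $\sum L^\dagger L\le\nu$. The dissipator $\mathcal D$ therefore satisfies $\|\mathcal DX\|_1\le2\nu\|X\|_1$ for Hermitian $X$.

Duhamel's formula gives $\big\|\varrho-|\Psi\rangle\langle\Psi|\big\|_1\le2\nu t$. Since $\dot F=\langle\Psi|\mathcal D\varrho|\Psi\rangle$, it follows that

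$$-\dot F\le\sum_L\left(\langle L^\dagger L\rangle_\Psi-|\langle L\rangle_\Psi|^2\right)+4\nu^2t .$$

The excited branch of $|\Psi\rangle$ has weight $1/2$. The sum is therefore at most $(p+q)/T_2+\kappa(1-p-q)/2$. Integrating over the transfer proves Eq. (8).

In physical units, an exact transfer has $\mathcal A=\tau\int(a^2+b^2)\,dt$ and $\int(a^2-b^2)\,dt=1$. For the pulse of Theorem 2, integrating the truncated waves (S4) gives

$$\mathcal A=\frac{\pi\tau}{\Omega\tau+3\sin\Omega\tau/(2-\cos\Omega\tau)} .$$

The first four rows of the table in the main text have $\Omega\tau=0.0505,\ 0.252,\ 0.500,\ 0.969$ and $\mathcal A=17.7,\ 3.66,\ 2.01,\ 1.33$ ns. The last row has $h=0.294$. For that row we use $\mathcal A\ge\tau$, which suffices because $\kappa/2<1/T_2$.
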